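\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rL}{\operatorname{L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Centr}{\operatorname{Centr}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\id}{\mathord{\operatorname{id}}}
\newcommand{\bH}{\operatorname{H}}
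\newcommand{\bB}{\operatorname{B}}
\newcommand{\bZ}{\operatorname{Z}}
\newcommand{\si}{\sigma}

\begin{document}
\begin{center}
{\LARGE\bf A short construction of $\F_\infty$-actions with prescribed
\vspace{0.5ex}\\ fundamental group and outer automorphism group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Popa and Vaes on free
ergodic actions of $\F_\infty$ whose orbit equivalence relations and II$_1$
factors have prescribed symmetries. We take a skew product over the linear
action of a free subgroup of $\SL_2(\Z)$ on $\T^2$ and keep one generator only
above a set of measure $t$. An elementary argument shows that, for generic
$t$, the resulting equivalence relation has only the obvious automorphisms.
The action on the fiber can be any ergodic measure preserving action. As a
result, the outer automorphism group of the equivalence relation can be any
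second countable locally compact group.
\end{abstract}

\section{Introduction}

A free ergodic probability measure preserving (p.m.p.) action of a countably
infinite group gives rise to an orbit equivalence relation $\cS$ and to a
II$_1$ factor $M$. In \cite{PV1}, Popa and Vaes discovered that for actions of
$\F_\infty$, the fundamental groups $\cF(\cS)$ and $\cF(M)$ can be uncountable
without being all of $\R_+$, and that $\Out(\cS)$ can be prescribed at the same
time. The purpose of this paper is to give a simpler proof of their theorem.

The fundamental groups in question are described in terms of the following
notion from \cite{aar-nad}, \cite{MNP}. Write $\lambda_x$ for the translation
by $x \in \R$. A non-zero $\sigma$-finite Borel measure $\nu$ on $\R$ is an
\emph{ergodic measure} if
\begin{itemize}
\item each translate $\nu \circ \lambda_x$ is equal to $\nu$ or singular with
respect to $\nu$,
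\item some countable subgroup $Q \subset \R$ preserves $\nu$ and acts
ergodically on $(\R,\nu)$.
\end{itemize}
Put $H_\nu = \{x \in \R \mid \nu \circ \lambda_x = \nu\}$. The groups $H_\nu$
include $\R$, its countable subgroups and subgroups of every Hausdorff
dimension in $(0,1)$, see \cite[Section 2]{PV1}.

\begin{theorem} \label{thm.main}
Fix an ergodic measure $\nu$ on $\R$ and a second countable locally compact
group $\cG$. There are continuum many free ergodic p.m.p.\ actions $\si_i$ of
$\F_\infty$ whose orbit equivalence relations $\cS_i$ and group measure space
II$_1$ factors $M_i$ satisfy the following.
\begin{itemize}
\item $\cF(\cS_i) = \cF(M_i) = \exp(H_\nu)$.
\item $\Out(\cS_i) \cong \cG$ and $\Out(M_i) \cong \bH^1(\si_i) \rtimes \cG$,
where $\bH^1(\si_i)$ is the $\T$-valued $1$-cohomology group.
\item For $i \neq j$, the factors $M_i$ and $M_j$ are not stably isomorphic,
and $\cS_i$ and $\cS_j$ are not stably orbit equivalent.
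\end{itemize}
\end{theorem}

For $\cG$ totally disconnected and unimodular, this is
\cite[Theorem 1.1]{PV1}.\footnote{Second countability is left implicit in
\cite{PV1}, where it is used in the proof of Theorem 5.3. Some restriction on
the size of $\cG$ is necessary, since $\Out(\cS_i)$ has at most the cardinality
of the continuum.} The proof in \cite{PV1} has three main parts. First, an
action on a probability space $X$ without symmetries is obtained. Its
generators are put in general position one at a time, and a subgroup is then
selected from an uncountable almost disjoint family. Second, the automorphisms
of a skew product $X \times Y$ are computed by a deformation/rigidity argument,
which requires the action $\Lambda \actson Y$ on the fiber to be orbit
equivalent to a profinite one. Third, such an action $\Lambda \actson Y$ with
the right centralizer is built from non-singular infinite product actions. The
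later treatments \cite{PV2}, \cite{vaes-icm} follow the same scheme.

Several related results have been obtained since. Gaboriau \cite{gab-out}
constructed actions with trivial outer automorphism group for all non-amenable
free products, and Ioana \cite{ioana-gap} computed the symmetries of concrete
profinite actions of free groups. Deprez \cite{deprez} treated arbitrary
ergodic fibers by means of cocycle superrigidity, which is not available for
free groups. Vaes \cite{vaes-lc} realized every second countable locally
compact group as the outer automorphism group of a II$_1$ factor. These results
do not yield \cite[Theorem 1.1]{PV1}.

We keep the skew product of \cite{PV1}, but take for $X$ the torus $\T^2$ with
its linear action. The first two parts above are replaced by one elementary
argument. We assign to every edge $\{z,cz\}$ of one free generator $c$ a
\emph{height} in $(0,1)$ that determines the $X$-coordinate of $z$, and let
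$\cR_t$ be the equivalence relation obtained by deleting the edges higher than
$t$. If $\cR_t$ had an unwanted automorphism for a non-meager set of $t$, then
by separability a single unwanted automorphism $\Delta$ would work for a set of
$t$ that is dense in an interval. This $\Delta$ sends an edge with height in
that interval to a path whose highest edge has exactly the same height. So
$\Delta$ preserves the $X$-coordinate up to equivalence, and therefore comes
from the centralizer of $\Lambda \actson Y$ after all. Since the argument
needs no freeness, amenability or profiniteness of $\Lambda \actson Y$, the
third part reduces to a short computation with affine maps.

The height argument is the new ingredient. The skew product, the proof of
Lemma \ref{lem.vertical}, and the passage to $\F_\infty$ and to II$_1$ factors
are adapted from \cite{PV1}. The use of an increasing one-parameter family to
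get many non-isomorphic relations is due to Gaboriau and Popa \cite{GP}, and
separability arguments of this kind go back to Connes \cite{connes}. Lemmas
\ref{lem.expansion} and \ref{lem.separability} are a direct version of the
rigidity of $\SL_2(\Z) \actson \T^2$ from \cite{P-Betti}. Other measure
theoretic versions appear in \cite{ioana-T}, \cite{hjorth-tree}, \cite{CM}. The
count in Lemma \ref{lem.expansion} is modeled on the analysis of the
Margulis--Gabber--Galil expanders in \cite[Section 8]{HLW}.

Sections \ref{sec.construction} and \ref{sec.symmetries} compute $\Out(\cR_t)$
for generic $t$ and are self-contained. In Sections \ref{sec.actions} and
\ref{sec.factors} we deduce Theorem \ref{thm.main}. There we use the general
results recalled in Section \ref{sec.prelim}, all of which predate \cite{PV1}
and serve the same purpose in that paper.

\section{Notations and preliminaries} \label{sec.prelim}

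Measure spaces are standard and $\sigma$-finite, and equivalence relations are
Borel with countable classes. Maps that agree almost everywhere are identified.
When we work with countably many non-singular automorphisms, we discard without
mention a null set that is invariant under the group they generate.

Let $\cR$ and $\cR'$ be ergodic measure preserving equivalence relations on a
non-atomic infinite measure space $(Z,m)$.
\begin{itemize}
\item An isomorphism $\Delta : \cR \to \cR'$ is a non-singular automorphism of
$Z$ that maps $\cR$-classes onto $\cR'$-classes. Its Radon--Nikodym derivative
is $\cR$-invariant, so $\Delta$ multiplies $m$ by a constant
$\module \Delta \in \R_+$.
\item The full group $[\cR]$ consists of the automorphisms that send almost
every point into its own class, and $\Out(\cR) = \Aut(\cR)/[\cR]$.
\item If $\cS$ is the restriction of $\cR$ to a set of measure $1$, then $\cR$
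is the infinite amplification of $\cS$. This gives the usual exact sequence
\begin{equation} \label{eq.exact}
e \longrightarrow \Out(\cS) \longrightarrow \Out(\cR)
\overset{\module}{\longrightarrow} \cF(\cS) \longrightarrow e \; .
\end{equation}
Two such restrictions, of $\cR$ and of $\cR'$, are stably orbit equivalent if
and only if $\cR \cong \cR'$.
\end{itemize}
For an ergodic measure preserving action $\Lambda \actson (Y,\eta)$, we write
$\Centr_\Lambda(Y)$ for the group of non-singular automorphisms $\beta$ of $Y$
that commute with $\Lambda$. Again, $\beta$ multiplies $\eta$ by a constant
$\module \beta$.

\subsection*{Treeings}

A \emph{treeing} of $\cS$ is an acyclic Borel graph whose connected components
are the $\cS$-classes. A treeing realizes the cost
\cite[Th\'eor\`eme IV.1]{gab-cost}, and an ergodic treeable p.m.p.\ relation of
infinite cost comes from a free action of $\F_\infty$
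\cite[Corollary 1.2]{hjorth}. We use these results in the following form.

\begin{theorem}[Gaboriau, Hjorth] \label{thm.treeing}
If an ergodic p.m.p.\ equivalence relation has a treeing in which almost every
vertex has infinite degree, it is the orbit equivalence relation of a free
action of $\F_\infty$.
\end{theorem}

\subsection*{HT Cartan subalgebras}

Rigid inclusions of finite von Neumann algebras are defined in
\cite[Section 4]{P-Betti}. They only enter in Section \ref{sec.factors},
through Theorem \ref{thm.HT} and the following two facts.
\begin{itemize}
\item For every non-amenable $K < \SL_2(\Z)$, the inclusion
$\rL^\infty(\T^2) \subset \rL^\infty(\T^2) \rtimes K$ is rigid
(\cite[page 62]{burger} and \cite[Proposition 5.1]{P-Betti}).
\item If $A_0 \subset N \subset M$ and $A_0 \subset N$ is rigid, then so is
$A_0 \subset M$ (\cite[Proposition 4.6]{P-Betti}).
\end{itemize}
Consider a free ergodic p.m.p.\ action of $\F_\infty$, with Cartan inclusion
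$A \subset M = A \rtimes \F_\infty$. We call the action \emph{HT} if there is a
von Neumann subalgebra $A_0 \subset A$ such that $A_0 \subset M$ is rigid and
$A_0' \cap M = A$. Since $\F_\infty$ has the Haagerup property, $A \subset M$
and its corners are then HT Cartan inclusions in the sense of
\cite[Section 6]{P-Betti}. So \cite[Theorem 6.2]{P-Betti} gives the following.

\begin{theorem}[Popa] \label{thm.HT}
For $j=1,2$, let $A_j \subset M_j$ come from an HT action of $\F_\infty$ and
let $q_j \in A_j$ be a non-zero projection. For every isomorphism
$\theta : q_1 M_1 q_1 \to q_2 M_2 q_2$, there is a unitary $u \in q_2 M_2 q_2$
with $u \, \theta(A_1 q_1) \, u^* = A_2 q_2$.
\end{theorem}

\section{Construction of the equivalence relations $\cR_t$}
\label{sec.construction}

Fix an ergodic measure preserving action $\Lambda \actson (Y,\eta)$ of a
countable group on an infinite measure space, and a subset $Y_1 \subset Y$ with
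$\eta(Y_1) = 1$.

The matrices
$a = \bigl(\begin{smallmatrix} 1 & 2 \\ 0 & 1 \end{smallmatrix}\bigr)$ and
$b = \bigl(\begin{smallmatrix} 1 & 0 \\ 2 & 1 \end{smallmatrix}\bigr)$ generate
a free group with basis $\{a,ab\}$. So the elements $g_n = a^{-n} (ab) a^n$ are
free. Put
$$c = g_{-1} \; , \qquad \Gamma_0 = \langle g_n \mid n \geq 0 \rangle \; ,
\qquad \Gamma = \Gamma_0 * \langle c \rangle < \SL_2(\Z) \; .$$
Choose a homomorphism $\pi : \Gamma \to \Lambda$ that maps
$\{g_2,g_4,\ldots\}$ onto $\Lambda$ and satisfies $\pi(g_n) = e$ for $n = 0$
and for all odd $n$. In particular, $\pi(c) = e$.

Let $X \subset \T^2$ be the conull set of points with trivial stabilizer in
$\Gamma$, equipped with the Haar measure $\mu$. Define
$$(Z,m) = (X \times Y,\mu \times \eta) \; , \qquad Z_1 = X \times Y_1 \; ,
\qquad p(x,y) = x \; ,$$
and let $\Gamma$ act on $Z$ by $g(x,y) = (gx,\pi(g)y)$. This action is free, so
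the edges $\{z,g_n z\}$, $n \geq -1$, turn every orbit into a tree.

Fix a Borel \emph{bijection} $h : X \to (0,1)$ that carries $\mu$ to the
Lebesgue measure. Give the edge $\{z,cz\}$ the \emph{height} $h(p(z))$, and
give all other edges height $0$. Denote by $\ell(z,z')$ the largest height on
the geodesic from $z$ to $z'$, with $\ell(z,z) = 0$ and with
$\ell(z,z') = \infty$ if $z' \notin \Gamma z$. For $t \in [0,1]$, define the
measure preserving equivalence relation $\cR_t$ by
$$z \sim_t z' \quad\text{if and only if}\quad \ell(z,z') \leq t \; .$$
These relations increase with $t$, and $\cR_0$ is the orbit equivalence
relation of $\Gamma_0$. We record three properties.
\begin{itemize}
\item[(P1)] The map $p$ is injective on each $\Gamma$-orbit, because $\Gamma$
acts freely on $X$.
\item[(P2)] We have $z \sim_t cz$ if and only if $h(p(z)) \leq t$.
\item[(P3)] A $g_0$-invariant measurable function on $Z$ essentially depends on
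$y$ only, because $\pi(g_0) = e$ and the hyperbolic matrix $g_0$ is ergodic on
$\T^2$. Since $\pi(\Gamma_0) = \Lambda$, every $\cR_t$ is therefore ergodic.
\end{itemize}

The set $S = \{g_0^{\pm 1},g_1^{\pm 1}\}$ preserves $Z_1$ and consists of the
four symmetric matrices
$$\begin{pmatrix} 5 & \pm 2 \\ \pm 2 & 1 \end{pmatrix} \; , \qquad
\begin{pmatrix} 1 & \pm 2 \\ \pm 2 & 5 \end{pmatrix} \; .$$
For $v \in \T^2 = \R^2/\Z^2$, let $|v|$ be the smallest supremum norm of a lift
of $v$ to $\R^2$.

\begin{lemma} \label{lem.expansion}
For every measurable map $v : Z_1 \to \T^2$, the set
$$E = \bigl\{ z \in Z_1 \bigm| 0 < |v(z)| \leq \tfrac{1}{14} \;\text{ and }\;
v(gz) = g v(z) \;\text{ for all }\; g \in S \bigr\}$$
has measure at most $2/3$.
\end{lemma}
\begin{proof}
Let $\xi \in \R^2$ be non-zero. Then $\|g\xi\|_\infty > \|\xi\|_\infty$ for at
least three $g \in S$. Indeed, by symmetry we may assume that
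$|\xi_1| \geq |\xi_2|$. Then both numbers $|5\xi_1 \pm 2\xi_2|$, and at least
one of the numbers $|5\xi_2 \pm 2\xi_1|$, are at least $2|\xi_1|$. If moreover
$\|\xi\|_\infty \leq 1/14$, then $\|g\xi\|_\infty \leq 1/2$ for all $g \in S$,
so that these norms do not change on passing to $\T^2$. Hence, every point of
$E$ belongs to at least three of the sets
$$E_g = \{ z \in Z_1 \mid |v(gz)| > |v(z)| \} \; , \qquad g \in S \; .$$
On the other hand, $g E_g$ and $E_{g^{-1}}$ are disjoint subsets of $Z_1$, so
that $m(E_g) + m(E_{g^{-1}}) \leq 1$. We get
$3 m(E) \leq \sum_{g \in S} m(E_g) \leq 2$.
\end{proof}

Denote by $\cI$ the set of all isomorphisms $\cR_s \to \cR_t$, for all
$s,t \in [0,1]$.

\begin{lemma} \label{lem.separability}
The set $\cI$ is a union of subsets $\cI_k$, $k \in \N$, with the following
property. If $\Delta,\Delta' \in \cI_k$ and $\Theta = (\Delta')^{-1} \Delta$,
then $p(\Theta(z)) = p(z)$ for all $z$ in a non-negligible set.
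\end{lemma}
\begin{proof}
Let $\cP$ be a partition of $\T^2$ into squares of side $1/14$, and equip the
countable set $C = \cP \times \Gamma^S$ with the counting measure. For
$\Delta \in \cI$ and $z \in Z_1$, let $\kappa_\Delta(z) \in C$ consist of the
square containing $p(z)$ and of the elements $\omega_g \in \Gamma$, $g \in S$,
determined by $\Delta(gz) = \omega_g \Delta(z)$. The set
$$W_\Delta = \{ (\Delta(z),\kappa_\Delta(z)) \mid z \in Z_1 \}
\subset Z \times C$$
has measure $|W_\Delta| = \module \Delta \in (0,\infty)$. By separability,
$\rL^1(Z \times C) \setminus \{0\}$ is covered by countably many balls of the
form $\{f \mid \|f - f_k\|_1 < \frac{1}{10} \|f_k\|_1\}$. Let $\cI_k$ consist
of those $\Delta$ for which the indicator function of $W_\Delta$ lies in the
$k$-th ball.

Take $\Delta,\Delta' \in \cI_k$. Since $|W_\Delta| > \frac{9}{10}\|f_k\|_1$ and
$|W_\Delta \setminus W_{\Delta'}| < \frac{2}{10} \|f_k\|_1$, we have
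$|W_\Delta \cap W_{\Delta'}| > \frac{7}{9} |W_\Delta|$. In other words, the set
$$U = \{ z \in Z_1 \mid \Theta(z) \in Z_1 \;\text{ and }\;
\kappa_{\Delta'}(\Theta(z)) = \kappa_\Delta(z) \}$$
has measure greater than $7/9$. For $z \in U$ and $g \in S$, we find
$$\Delta'(g \Theta(z)) = \omega_g \Delta'(\Theta(z)) = \omega_g \Delta(z)
= \Delta(gz) \; ,$$
so that $\Theta(gz) = g\Theta(z)$. Put $v(z) = p(\Theta(z)) - p(z)$. For
$z \in U$, we then have $|v(z)| \leq 1/14$ and $v(gz) = gv(z)$ for all
$g \in S$. By Lemma \ref{lem.expansion}, $v$ vanishes on a subset of $U$ of
measure greater than $7/9 - 2/3$.
\end{proof}

\section{Equivalence relations with no extra symmetries}
\label{sec.symmetries}

If $\beta \in \Centr_\Lambda(Y)$, then $\id \times \beta$ commutes with
$\Gamma$ and preserves heights. So it is an automorphism of every $\cR_t$. By
(P1), it belongs to $[\cR_t]$ only when $\beta = \id$. We thus have an
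injective homomorphism
\begin{equation} \label{eq.embedding}
\Centr_\Lambda(Y) \to \Out(\cR_t) : \beta \mapsto \id \times \beta
\end{equation}
that preserves $\module$.

\begin{theorem} \label{thm.generic}
The equivalence relations $\cR_t$ have the following properties.
\begin{enumerate}
\item For all $t$ in a comeager subset of $(0,1)$, the homomorphism
\eqref{eq.embedding} is an isomorphism.
\item For every $r \in (0,1)$, only countably many $t \in (0,1)$ satisfy
$\cR_t \cong \cR_r$.
\end{enumerate}
\end{theorem}

We call a non-singular automorphism $\Theta$ of $Z$ \emph{$t$-vertical} if it
satisfies the following two conditions.
\begin{itemize}
\item We have $\Theta(gz) \sim_t \Theta(z)$ for all $g \in \Gamma_0$ and almost
all $z$.
\item For every $z$ in some non-negligible set, there is a point $\psi(z)$ with
\begin{equation} \label{eq.vertical}
\psi(z) \sim_t \Theta(z) \quad\text{and}\quad p(\psi(z)) = p(z) \; .
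\end{equation}
\end{itemize}
By (P1), the point $\psi(z)$ is unique when it exists, and it does not depend
on $t$. The automorphisms $\Theta$ in Lemma \ref{lem.separability} satisfy the
second condition, with $\psi(z) = \Theta(z)$.

\begin{lemma} \label{lem.vertical}
Let $\Theta$ be $t$-vertical.
\begin{enumerate}
\item The point $\psi(z)$ exists for almost all $z$, and
$\psi = \id \times \beta$ for a measurable map $\beta : Y \to Y$ that commutes
with $\Lambda$.
\item For almost all $z$, we have $\Theta(z) \sim_t \Theta(cz)$ if and only if
$h(p(z)) \leq t$.
\item If $\Theta \in \Aut(\cR_t)$, its class in $\Out(\cR_t)$ lies in the image
of \eqref{eq.embedding}.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $\psi(z)$ exists and $g \in \Gamma_0$, then
$g\psi(z) \sim_t \psi(z) \sim_t \Theta(z) \sim_t \Theta(gz)$ and
$p(g\psi(z)) = p(gz)$. So $\psi(gz)$ exists and equals $g\psi(z)$. By
ergodicity of $\Gamma_0$, the map $\psi$ is defined almost everywhere. It is
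measurable, since it equals $g \circ \Theta$ on the set where
$g \, p(\Theta(z)) = p(z)$, for each $g \in \Gamma$. Its $Y$-coordinate is
$g_0$-invariant, so (P3) gives $\psi = \id \times \beta$. Since $\psi$ commutes
with $\Gamma_0$, the map $\beta$ commutes with $\pi(\Gamma_0) = \Lambda$.

2. The map $\psi = \id \times \beta$ also commutes with $c$. So
$\Theta(z) \sim_t \Theta(cz)$ is equivalent to $\psi(z) \sim_t c\psi(z)$, and
we apply (P2).

3. Being piecewise of the form $g \circ \Theta$, the map $\psi$ sends
non-negligible sets to non-negligible sets. We have
$z \sim_t \Theta^{-1}(\psi(z))$ and $p(z) = p(\psi(z))$. So $\Theta^{-1}$ is
$t$-vertical, and its associated map $\psi'$ satisfies
$\psi' \circ \psi = \id$. By symmetry, $\psi \circ \psi' = \id$. Hence $\psi$
is a non-singular automorphism, $\beta \in \Centr_\Lambda(Y)$ and
$\Theta \circ \psi^{-1} \in [\cR_t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.generic}]
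Let $\cB$ be the set of $t \in (0,1)$ for which \eqref{eq.embedding} is not
surjective. For each $t \in \cB$, choose $\Delta_t \in \Aut(\cR_t)$ whose class
is not in the image. Assume that $\cB$ is not meager. Then one of the sets
$\cB_k = \{t \in \cB \mid \Delta_t \in \cI_k\}$ is dense in a non-empty open
interval. So we can take $s \in \cB_k$, a number $s' > s$ and a countable set
$D \subset \cB_k \cap (s,s')$ that is dense in $(s,s')$. Put
$\Delta = \Delta_s$.

\medskip

{\bf Step 1.} {\it For almost all $z$ and all $t \in D$, we have}
\begin{equation} \label{eq.levels}
\ell(\Delta(z),\Delta(cz)) \leq t \quad\text{\it if and only if}\quad
h(p(z)) \leq t \; .
\end{equation}
Let $t \in D$ and $\Theta = \Delta_t^{-1} \Delta$. Since
$\cR_0 \subset \cR_s \subset \cR_t$, the automorphism $\Theta$ maps $\cR_0$
into $\cR_t$. By Lemma \ref{lem.separability}, it is $t$-vertical. Since
$\Delta_t$ preserves $\cR_t$, the left-hand side of \eqref{eq.levels} is
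equivalent to $\Theta(z) \sim_t \Theta(cz)$. Now apply Lemma
\ref{lem.vertical}(2).

\medskip

{\bf Step 2.} {\it The automorphism $\Delta$ is $t$-vertical for every
$t \in D$.} It maps $\cR_0$ into $\cR_s \subset \cR_t$. Consider the
non-negligible set of points $z$ that satisfy Step~1 and $s < h(p(z)) < t$. For
such $z$, the density of $D$ in $(s,s')$ gives
$$\ell(\Delta(z),\Delta(cz)) = h(p(z)) \; .$$
This number is positive. So the highest edge on the geodesic from $\Delta(z)$
to $\Delta(cz)$ has the form $\{w,cw\}$, with $h(p(w)) = h(p(z))$. Since $h$ is
injective, $p(w) = p(z)$. All edges of the geodesic have height less than $t$,
so $w \sim_t \Delta(z)$. Thus \eqref{eq.vertical} holds for $\Delta$, with
$\psi(z) = w$.

\medskip

{\bf Step 3.} {\it The automorphism $\Delta$ is $s$-vertical.} By Step~2 and
Lemma \ref{lem.vertical}(1), for almost all $z$ the orbit $\Gamma \Delta(z)$
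contains a unique point $\psi(z)$ with $p(\psi(z)) = p(z)$, and
$\ell(\psi(z),\Delta(z)) \leq t$ for all $t \in D$. As $\inf D = s$, we get
$\psi(z) \sim_s \Delta(z)$.

\medskip

By Lemma \ref{lem.vertical}(3), Step~3 contradicts the choice of $\Delta_s$.
This proves the first statement.

If the second statement fails, we find $s \neq t$ and isomorphisms
$\Delta : \cR_s \to \cR_r$ and $\Delta' : \cR_t \to \cR_r$ that lie in the same
$\cI_k$. Then $\Theta = (\Delta')^{-1} \Delta$ is a $t$-vertical isomorphism
$\cR_s \to \cR_t$. By (P2) and Lemma \ref{lem.vertical}(2), we have almost
everywhere
$$h(p(z)) \leq s \iff z \sim_s cz \iff \Theta(z) \sim_t \Theta(cz)
\iff h(p(z)) \leq t \; .$$
This forces $s = t$, a contradiction.
\end{proof}

\section{Actions of $\F_\infty$ with prescribed invariants}
\label{sec.actions}

Denote by $\cS_t$ the restriction of $\cR_t$ to the probability space $Z_1$.

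\begin{lemma} \label{lem.free-action}
Every $\cS_t$ is the orbit equivalence relation of a free ergodic p.m.p.\
action $\si_t$ of $\F_\infty$.
\end{lemma}
\begin{proof}
The edges of height at most $t$ form a treeing of $\cR_t$, and by ergodicity
almost every tree meets $Z_1$. We contract this treeing onto $Z_1$, as in
\cite[Section II]{gab-cost}. Enumerate the generators $g_n^{\pm 1}$ and select,
at every vertex outside $Z_1$, the first edge of the treeing that leads closer
to $Z_1$. Following the selected edges defines a Borel retraction onto $Z_1$
whose fibers are subtrees. Contracting the fibers gives a treeing of $\cS_t$
that retains all edges with both endpoints in $Z_1$. Among these are the edges
$\{z,g_n z\}$, for $z \in Z_1$ and odd $n \geq 1$. So all degrees are infinite
and Theorem \ref{thm.treeing} applies.
\end{proof}

We now choose the action $\Lambda \actson Y$. The extra real variable in the
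following proof plays the role of a Maharam extension, which is also how
unimodularity is avoided in \cite{vaes-lc}.

\begin{lemma} \label{lem.centralizer}
Let $\nu$ and $\cG$ be as in Theorem \ref{thm.main}. There is an ergodic
measure preserving action of a countable group $\Lambda$ on a non-atomic
infinite measure space $(Y,\eta)$ such that
$\module : \Centr_\Lambda(Y) \to \R_+$ has image $\exp(H_\nu)$ and kernel
isomorphic to $\cG$.
\end{lemma}
\begin{proof}
Equip the group $L = \cG \times \R$ with the product $\rho$ of a right Haar
measure and the measure $e^x d\nu(x)$. Let $\cG_0 \subset \cG$ be a countable
dense subgroup and let $Q$ be as in the definition of an ergodic measure. The
left translation action of $\Sigma = \cG_0 \times Q$ on $(L,\rho)$ is ergodic,
and each $\gamma \in \Sigma$ multiplies $\rho$ by a constant $\chi(\gamma)$.
Put $Y = L \times \R$, let $\eta$ be the product of $\rho$ and the Lebesgue
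measure, and let $\Lambda$ be generated by the $\eta$-preserving maps
$$(l,u) \mapsto (\gamma l , \; \pm \chi(\gamma)^{-1} u + r) \; , \qquad
\gamma \in \Sigma \; , \; r \in \Q \; .$$
A function that is invariant under the rational translations of $u$ essentially
depends on $l$ only. So $\Lambda \actson Y$ is ergodic.

Let $\beta = (\beta_1,\beta_2) \in \Centr_\Lambda(Y)$. The function
$l^{-1} \beta_1(l,u)$ is $\Lambda$-invariant, hence equal to a constant
$l_0 = (k,x) \in L$. The function $\beta_2(l,u) - u$ is invariant under the
rational translations of $u$ and changes sign under $u \mapsto -u$, hence is
zero. So $\beta(l,u) = (l l_0,u)$. Conversely, every map of this form commutes
with $\Lambda$. By the first property of an ergodic measure, it is non-singular
if and only if $x \in H_\nu$, and in that case it multiplies $\eta$ by $e^x$.
So the image of $\module$ is $\exp(H_\nu)$, and its kernel is the group of
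right translations by $\cG$.
\end{proof}

\begin{theorem} \label{thm.relations}
Take $\Lambda \actson Y$ as in Lemma \ref{lem.centralizer}. There is a set
$I \subset (0,1)$ of the cardinality of the continuum with the following
properties.
\begin{itemize}
\item For $t \in I$, we have $\cF(\cS_t) = \exp(H_\nu)$ and
$\Out(\cS_t) \cong \cG$.
\item For distinct $s,t \in I$, the relations $\cS_s$ and $\cS_t$ are not
stably orbit equivalent.
\end{itemize}
\end{theorem}
\begin{proof}
The comeager set in Theorem \ref{thm.generic}(1) has the cardinality of the
continuum. By \eqref{eq.exact} and Lemma \ref{lem.centralizer}, all its
elements have the first property. By Theorem \ref{thm.generic}(2), the relation
$\cR_s \cong \cR_t$ partitions this set into countable classes. Let $I$ contain
one point of each class.
\end{proof}

\section{The associated II$_1$ factors} \label{sec.factors}

\begin{proof}[Proof of Theorem \ref{thm.main}]
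We take the actions $\si_t$, $t \in I$, given by Lemma \ref{lem.free-action}
and Theorem \ref{thm.relations}. Put $A = \rL^\infty(Z_1)$ and identify
$M_t = A \rtimes_{\si_t} \F_\infty$ with the von Neumann algebra of $\cS_t$, as
in \cite{fm}.

We check that $\si_t$ is HT, with $A_0 = \rL^\infty(X) \otimes 1$. The group
$K = \langle g_0,g_1 \rangle \cong \F_2$ acts freely on $Z_1$, in the first
variable only, by elements of $[\cS_t]$. So $A_0$ and $K$ generate a copy of
$\rL^\infty(\T^2) \rtimes K$ in $M_t$, and $A_0 \subset M_t$ is rigid. An
element of $A_0' \cap M_t$, viewed as a function on $\cS_t$, is supported on
the pairs $(z,z')$ with $p(z) = p(z')$. By (P1), these pairs form the diagonal.
Hence $A_0' \cap M_t = A$.

Every projection in $M_t$ is equivalent to a projection in $A$. So by Theorem
\ref{thm.HT}, a stable isomorphism between $M_s$ and $M_t$ yields a stable
orbit equivalence between $\cS_s$ and $\cS_t$ with the same compression
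constant. It follows that $\cF(M_t) = \cF(\cS_t) = \exp(H_\nu)$, and that no
two of the factors $M_t$, $t \in I$, are stably isomorphic.

Finally, by Theorem \ref{thm.HT}, every class in $\Out(M_t)$ contains an
automorphism that preserves $A$. By \cite{fm}, the automorphisms preserving $A$
form the group $\bZ^1(\si_t) \rtimes \Aut(\cS_t)$, and the inner ones among
them form the subgroup $\bB^1(\si_t) \rtimes [\cS_t]$. Here $\bZ^1$ and $\bB^1$
are the groups of $\T$-valued $1$-cocycles and coboundaries. Therefore,
$$\Out(M_t) \cong \bH^1(\si_t) \rtimes \Out(\cS_t)
\cong \bH^1(\si_t) \rtimes \cG \; ,$$
where $\bH^1(\si_t)$ is represented by the automorphisms that fix $A$
pointwise.
\end{proof}

\end{document}
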